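\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\LM}{\mathbb{L}_{\mathcal{M}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Def}{\mathrm{Def}_{\mathbb{L}_{\mathcal{M}}}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\DCA}{\Delta^1_1\text{-}\mathrm{CA}}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathrm{AC}}
\newcommand{\SColl}{\Sigma^1_1\text{-}\mathrm{Coll}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pt}[1]{\par\smallskip\noindent\textbf{(#1)}\ }
\newcommand{\done}[1]{\hfill$\square$ (#1)\par\medskip}

\begin{document}
\title{The Barwise-Schlipf Theorem for Set Theory\\ without Choice or Countability}
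\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Enayat characterized the nonstandard models of ZFC that expand to G\"odel-Bernays class theory GB with $\Delta^1_1$-Comprehension, and the countable ones that expand to GB with $\Sigma^1_1$-Choice. We extend both characterizations to all nonstandard models $\M$ of ZF. Theorem A confirms a conjecture of Enayat. Theorem B shows that global choice is the only further obstruction to $\Sigma^1_1$-Choice, in every cardinality. Below, $\M(\gamma)=(\V(\gamma),\in)^{\M}$, and $\LM$ is the part of $\mathbb{L}_{\infty,\omega}$ lying in the well-founded part of $\M$.

\lead{Theorem A.}\textit{$\M$ expands to $\GB+\DCA$ iff it expands to $\GB+\Sigma^1_1$-Collection, iff $\M(\gamma)\prec_{\LM}\M$ for unboundedly many $\gamma$.}

\lead{Theorem B.}\textit{$\M$ expands to $\GB+\SAC$ iff $\M(\gamma)\prec_{\LM}\M$ for unboundedly many $\gamma$ and $\M$ expands to $\GB$ with global choice.}
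\end{abstract}

\head{1.~INTRODUCTION}

For models of arithmetic, a saturation property decides whether a weak second order expansion exists.

\lead{1.1.~Theorem.}(Barwise-Schlipf \cite{BS}) \textit{A nonstandard model of $\mathrm{PA}$ is recursively saturated iff it expands to $\DCA_0$, iff it expands to $\SAC_0$.}

\medskip\noindent The original derivation of recursive saturation from $\Delta^1_1$-Comprehension had a gap, which Enayat and Schmerl closed in \cite{ES}.

For set theory, Schlipf \cite{Sch} described the nonstandard models $\M$ of ZF that expand to $\GB+\DCA$ in terms of the admissible set $\mathrm{HYP}(\M)$. He also obtained $\SAC$ when $\M$ is a countable model of ZFC (see \cite[Theorem 1.2]{E}). Enayat \cite{E} replaced Schlipf's conditions by the following reflection property, which he had studied in \cite{Econd}:
\[
\M(\gamma)\prec_{\LM}\M\ \text{ for unboundedly many }\gamma\in\Ord^{\M}.\tag{Ref}
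\]
For $\omega$-nonstandard models, (Ref) is equivalent to recursive saturation. We write $\Def(\M)$ for the family of subsets of $M$ that are $\LM$-definable with parameters.

\lead{1.2.~Theorem.}(Enayat \cite{E}) \textit{Let $\M$ be a nonstandard model of $\mathrm{ZFC}$.}
\pt{a}\textit{$\M$ satisfies $(\mathrm{Ref})$ iff $(\M,\Def(\M))\models\GB+\DCA$, iff $\M$ expands to $\GB+\DCA$.}
\pt{b}\textit{If $\M$ is \textbf{countable}, then $\M$ satisfies $(\mathrm{Ref})$ iff it expands to $\GB+\DCA+\SAC$.}

\medskip Both parts carry a restriction that Theorem 1.1 does not have. The proof of (a) uses the axiom of choice, through a version \cite[Proposition 2.9]{E} of a lemma of Kaufmann and Schmerl \cite{KS}, and the introduction of \cite{E} conjectures that ZF suffices. Part (b) is false for some uncountable models: $\SAC$ implies global choice, and there are recursively saturated models of ZFC with no expansion to GBC, that is, to GB with global choice \cite[Remark 4.4]{E}. We prove the conjecture, and we show that (b) never fails for any other reason.

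\lead{Theorem A.}\textit{For a nonstandard model $\M$ of $\mathbf{ZF}$, of any cardinality, these conditions are equivalent:}
\pt{a}\textit{$\M$ satisfies $(\mathrm{Ref})$.}
\pt{b}$(\M,\Def(\M))\models\GB+\SColl$.
\pt{c}\textit{$\M$ expands to $\GB+\DCA$.}

\lead{Theorem B.}\textit{For a nonstandard model $\M$ of $\mathrm{ZF}$, of \textbf{any cardinality}, these conditions are equivalent:}
\pt{a}\textit{$\M$ satisfies $(\mathrm{Ref})$ and expands to $\mathrm{GBC}$.}
\pt{b}\textit{$(\M,\Def(\M,g))\models\GB+\SAC$ for some global choice function $g$.}
\pt{c}\textit{$\M$ expands to $\GB+\DCA+\SAC$.}

\smallskip\noindent\textit{If $\Ord^{\M}$ has countable cofinality, then ``expands to $\mathrm{GBC}$'' can be weakened to ``satisfies $\mathrm{AC}$''. If $\M$ is $\omega$-standard, it can be weakened to ``has a piecewise coded global choice function''.}

\lead{1.3.~Corollary.}\textit{A nonstandard model of $\mathrm{ZF}$ expands to $\GB+\SAC$ iff it has one expansion to $\GB+\DCA$ and one expansion to $\mathrm{GBC}$.}

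\medskip The two expansions in the corollary are not assumed to be compatible. The difficult case of Theorem B is that of uncountable cofinality, where a generic choice function cannot be assembled in $\omega$ steps as in \cite{E}. Given a global choice function $f$ from some GBC-expansion, we prove a dichotomy. Either $(\M,f)$ already has the reflection property, or the failure of reflection lets us guess unboundedly many $\gamma$ with $\M(\gamma)\prec_{\LM}\M$. These guesses then guide the construction of a new, generic choice function.

Several ideas are borrowed. Lemmas 3.1 and 3.2 follow \cite{E}. The forcing in Section 4 is Felgner's \cite{Fel}, and making initial pieces of the generic function generic over the models $\M(\gamma)$ is the method of \cite[Section 4]{E}. The dichotomy is reminiscent of the theorem of Jockusch and Posner \cite{JP} that non-$\mathrm{GL}_2$ degrees compute generic sets. The two-stage guessing in Lemma 4.5 is modeled on Bartoszy\'nski's characterization of the covering number for category \cite{Bar}, and the descending maxima in Lemmas 4.6 and 4.7 on Shelah's club guessing \cite{She}.

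Section 2 fixes notation, and Sections 3 and 4 prove Theorems A and B respectively.

\head{2.~PRELIMINARIES}

Throughout, $\M$ is a nonstandard model of ZF with universe $M$. Unless we say otherwise, ordinals are ordinals of $\M$.

\lead{2.1.~Definition.}(Models and classes)
\pt{a}An element of $\M$ is \textit{standard} if it lies in the well-founded part. A set of $\M$ whose members are all standard is itself standard. We write $\theta$ for the cut of standard ordinals, so that $\alpha<\theta$ means that $\alpha$ is standard. This cut has no supremum in $\M$. The cofinality of $\Ord^{\M}$ is always computed externally.
\pt{b}A set $X\subseteq M$ is \textit{coded} if it is the extension of an element of $\M$. It is \textit{piecewise coded} if each $X\cap M(\gamma)$ is coded, and \textit{amenable} if $(\M,X)$ satisfies ZF in the expanded language. All classes of a GB-expansion are amenable. If such a class contains every standard ordinal, then it contains a nonstandard one (\textit{overspill}).
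\pt{c}A \textit{club} is a closed, unbounded, \textit{piecewise coded} set $E$ of nonzero ordinals. For $e\in E$, the next element of $E$ is denoted $e^E$. Every ordinal above $\min E$ that is not in $E$ lies in a \textit{gap} $(e,e^E)$.

\lead{2.2.~Definition.}(Formulae) We use $\mathbb{L}_{\infty,\omega}$-formulae in the vocabulary $\{=,\in,\mathrm{R}\}$, where $\mathrm{R}$ is unary. They are built with $\neg$, $\bigvee$ and $\exists$, and have finitely many free variables. They are interpreted in structures $(\M,R)$, with $R=\varnothing$ when $R$ is not mentioned. We code them so that first order formulae are hereditarily finite and proper subformulae have lower rank.

Let $\F(\alpha)$ be the set of formulae in $\V(\alpha)$, as computed in $\M$. Put $\F(\theta)=\LM=\bigcup_{\alpha<\theta}\F(\alpha)$. For $\alpha<\theta$ let
\[
S_\alpha(R)=\{\langle\varphi,s\rangle:\varphi\in\F(\alpha),\ s\text{ is an assignment, and }(\M,R)\models\varphi[s]\}.
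\]
Each standard $w$ is defined by the $\LM$-formula $\varepsilon_w(x):=\forall y\,(y\in x\leftrightarrow\bigvee_{u\in w}\varepsilon_u(y))$. Hence $S_\alpha(R)$ is $\LM$-definable in $(\M,R)$ without parameters, by a disjunction over $\F(\alpha)$.

\lead{2.3.~Definition.}(Reflection) Let $R$ be piecewise coded, and let $\M_R(\gamma)=(\M(\gamma),R\cap M(\gamma))$. This is a set structure of $\M$.
\pt{a}For any ordinal $\alpha$ and $0<\gamma<\eta$, we write $\gamma\prec^R_\alpha\eta$ if $\M$ satisfies that $\M_R(\gamma)$ is an $\F(\alpha)$-elementary substructure of $\M_R(\eta)$.
\pt{b}For $\alpha\le\theta$, let $C_\alpha(R)=\{\gamma>0:\M_R(\gamma)\prec_{\F(\alpha)}(\M,R)\}$. Let $C(R)=C_\theta(R)$.
\pt{c}$R$ is \textit{reflective} if $C(R)$ is unbounded.

\smallskip\noindent We drop $R$ from the notation when it is empty. Thus (Ref) says that $C$ is unbounded.

\medskip Since $\M$ evaluates standard formulae correctly in its set structures, the next proposition follows from the definitions and the Tarski-Vaught test.

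\lead{2.4.~Proposition.}\textit{Let $R$ be piecewise coded.}
\pt{a}\textit{The relation $\prec^R_\alpha$ is transitive and implies $\prec^R_\beta$ for $\beta\le\alpha$. The set $\{\gamma:\gamma\prec^R_\alpha\eta\}$ is closed below $\eta$.}
\pt{b}\textit{Each $C_\alpha(R)$ is closed, and $C_\alpha(R)=\bigcap_{\beta<\alpha}C_\beta(R)$ for limit $\alpha\le\theta$.}
\pt{c}\textit{Suppose $\eta\in C_\alpha(R)$, $\gamma<\eta$, and $\beta\le\alpha$ is standard. Then $\gamma\in C_\beta(R)$ iff $\gamma\prec^R_\beta\eta$. Hence, if $\alpha<\theta$ and $C_\alpha(R)$ is unbounded, then $C_\alpha(R)$ is a club, and $\langle C_\beta(R)\cap\xi:\beta\le\alpha\rangle$ is coded for every $\xi$.}
\pt{d}\textit{If $\eta\in C(R)$ and $\gamma\prec^R_\alpha\eta$ for a nonstandard $\alpha$, then $\gamma\in C(R)$.}
\pt{e}\textit{If $\eta\in C$, then $M(\eta)$ contains every element that is $\LM$-definable from parameters in $M(\eta)$.}

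\lead{2.5.~Remark.}Write $(Y)_y=\{v:\langle y,v\rangle\in Y\}$. For $\Sigma^1_1$-formulae $\psi$ with parameters, the two schemes are
\begin{align*}
\SColl:&\quad\forall x\,\exists X\,\psi(x,X)\to\exists Y\,\forall x\,\exists y\,\psi(x,(Y)_y),\\
\SAC:&\quad\forall x\,\exists X\,\psi(x,X)\to\exists Y\,\forall x\,\psi(x,(Y)_x).
\end{align*}
By pairing classes, it suffices to consider $\psi$ without class quantifiers. Two familiar facts hold over GB.
\pt{a}$\SColl$ implies $\DCA$. If $\exists X\,\psi^+(x,X)$ and $\exists X\,\psi^-(x,X)$ define complementary collections, apply collection to $\psi^+\vee\psi^-$. The first collection is then defined by $\exists y\,\psi^+(x,(Y)_y)$.
\pt{b}$\SAC$ is equivalent to $\SColl$ together with global choice. To obtain global choice, choose for each nonempty $x$ a class $\{y\}$ with $y\in x$. For the converse, choose among the indices $y$ of least rank.

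\head{3.~PROOF OF THEOREM A}

The axiom of choice is not assumed in this section. By Remark 2.5(a), (b) implies (c). The case $R=\varnothing$ of the next lemma shows that (a) implies (b).

\lead{3.1.~Lemma.}\textit{If $R$ is reflective, then $(\M,\Def(\M,R))\models\GB+\SColl$.}

\lead{Proof.}The family $\X=\Def(\M,R)$ contains the coded sets and is closed under first order definitions. Given $X\in\X$ and a set $b$, take $\gamma\in C(R)$ such that $M(\gamma)$ contains $b$ and the parameters defining $X$. Then $X\cap b$ can be computed in $\M_R(\gamma)$, so it is coded. Also $\V(\gamma)$ witnesses collection for the relation $X$ on $b$. Thus GB holds.

Suppose $(\M,\X)\models\forall x\,\exists X\,\psi(x,X)$, where $\psi$ has no class quantifiers. Replace the class parameters of $\psi$ by their definitions, and let $a$ list all the resulting set parameters. For a formula $\varphi(v,y)$, let $\psi_\varphi(x,a)$ be the formula expressing $\exists y\,\psi(x,\{v:\varphi(v,y)\})$. The operation $\varphi\mapsto\psi_\varphi$ is definable in $\M$ and takes standard formulae to standard formulae.

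Fix $\gamma\in C(R)$ with $a$ in $M(\gamma)$. Consider the following statement about $\alpha$ in $\M$:
\begin{center}
for each $x\in\V(\gamma)$ there is $\varphi(v,y)\in\F(\alpha)$ such that $\M_R(\gamma)\models\psi_\varphi(x,a)$.
\end{center}
By elementarity it holds for every nonstandard $\alpha$. So the least $\alpha$ satisfying it is standard. For this $\alpha$, the formula $\forall x\bigvee_{\varphi(v,y)\in\F(\alpha)}\psi_\varphi(x,a)$ belongs to $\LM$ and holds in $\M_R(\gamma)$, hence in $(\M,R)$. Therefore
\[
Y=\{\langle\langle\varphi,y\rangle,v\rangle:\varphi\in\F(\alpha)\text{ and }(\M,R)\models\varphi(v,y)\}
\]
witnesses $\SColl$. It belongs to $\X$ because it is definable from $S_\alpha(R)$.\done{Lemma 3.1}

For the rest of this section, assume $(\M,\X)\models\GB+\DCA$. Let $\Sat(\alpha,S)$ be the first order statement that $S$ consists of pairs $\langle\varphi,s\rangle$ with $\varphi\in\F(\alpha)$ and obeys Tarski's clauses on $\F(\alpha)$. If $\Sat(\alpha,S)$ holds, then an external induction shows that $S$ is correct about the standard formulae in $\F(\alpha)$. In particular, $S=S_\alpha$ when $\alpha<\theta$.

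\lead{3.2.~Lemma.}\textit{$S_\alpha\in\X$ for all $\alpha<\theta$.}

\lead{Proof.}We use induction on $\alpha$. We have $S_0=\varnothing$, and $S_{\alpha+1}$ is first order definable from $S_\alpha$. Let $\alpha$ be a limit, let $\varphi\in\F(\alpha)$, and let $s$ be an assignment for $\varphi$. Then $\langle\varphi,s\rangle\in S_\alpha$ iff some $\beta<\alpha$ and $S\in\X$ satisfy $\Sat(\beta,S)$, $\varphi\in\F(\beta)$ and $\langle\varphi,s\rangle\in S$. The same condition with $\langle\varphi,s\rangle\notin S$ defines non-membership. So $S_\alpha$ is $\Delta^1_1$.\done{Lemma 3.2}

The next lemma takes the place of the Kaufmann-Schmerl lemma.

\lead{3.3.~Lemma.}\textit{Suppose that $\Sat(\alpha,S)$ fails for all nonstandard $\alpha$ and all $S\in\X$. Let $h:\theta\to M$ be such that $h(\alpha)$ is first order definable from $\alpha$, $S_\alpha$ and fixed set parameters, uniformly in $\alpha$. Then some function in $\M$ extends $h$.}

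\lead{Proof.}For $\beta\le\alpha<\theta$, the class $S_\beta$ is the restriction of $S_\alpha$ to $\F(\beta)$. So $h\res(\alpha+1)$ is coded, and is uniformly definable from $\alpha$ and $S_\alpha$.

Fix a nonstandard ordinal $c$, and let $K$ be the class of functions in $\M$ with domain $c$. Suppose that no member of $K$ extends $h$. For $s\in K$, let $d(s)$ be the least $\alpha<\theta$ with $s(\alpha)\ne h(\alpha)$. Then $d(s)=\alpha$ iff there is $S\in\X$ with $\Sat(\alpha,S)$ such that $s$ first differs at $\alpha$ from the sequence defined from $\alpha$ and $S$. This uses Lemma 3.2 and the hypothesis, which excludes nonstandard $\alpha$.

Thus the graph of $d$ is $\Sigma^1_1$. Its complement is also $\Sigma^1_1$, since for $s\in K$ we have $d(s)\ne\alpha$ iff $d(s)=\alpha'$ for some $\alpha'\neq\alpha$. So $d\in\X$. But the range of $d$ is exactly $\theta$, because each $h\res\alpha$ has an extension in $K$ that is wrong at $\alpha$. This contradicts overspill.\done{Lemma 3.3}

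\lead{Proof of $\mathbf{(c)\Rightarrow(a)}$.}Suppose $S\in\X$ and $\Sat(\alpha,S)$. By the reflection theorem in $(\M,S)$, there are unboundedly many $\gamma$ such that every existential formula that $S$ declares true under an assignment into $\V(\gamma)$ has an $S$-witness in $\V(\gamma)$. If $\alpha$ is nonstandard, these $\gamma$ belong to $C$ by the Tarski-Vaught test, and we are done. So we may assume the hypothesis of Lemma 3.3.

For standard $\alpha$, the same argument shows that $C_\alpha$ is unbounded. Moreover, $C_\alpha$ is uniformly definable from $\alpha$ and $S_\alpha$. Fix an ordinal $\delta$. Applying Lemma 3.3 to $\alpha\mapsto\min(C_\alpha\setminus(\delta+1))$, we find $\mu$ such that $C_\alpha\cap(\delta,\mu)\neq\varnothing$ for all $\alpha<\theta$. Applying it again, we find a function $s\in M$ with $s(\alpha)=C_\alpha\cap(\delta,\mu)$ for all $\alpha<\theta$.

The set $\bigcap_{\beta\le\alpha}s(\beta)$ is nonempty for every standard $\alpha$. By overspill it is nonempty for some nonstandard $\alpha$, and any element of it is a member of $C$ above $\delta$.\done{Theorem A}

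\head{4.~PROOF OF THEOREM B}

By Remark 2.5 and Theorem A, (b) implies (c) and (c) implies (a). By Lemma 3.1 and Remark 2.5(b), to prove (b) it suffices to find a \textit{reflective global choice function}.

Until the proof of Theorem B is complete, we assume that $\M\models\mathrm{ZFC}$ and that $C$ is unbounded. Thus $\mathfrak{D}=\Def(\M)$ is a GB-expansion of $\M$ that contains $S_\alpha$ and the club $C_\alpha$ for each $\alpha<\theta$.

\lead{4.1.~Definition.}A club $E$ is \textit{accurate} if $e^E\in C$ for unboundedly many $e\in E$.

\medskip We first show that an accurate club suffices. The later lemmas find one whenever it is needed.

\lead{4.2.~Lemma.}\textit{If $\M$ has a piecewise coded global choice function $f$ and an accurate club $E$, then it has a reflective global choice function.}

\lead{Proof.}A \textit{condition of height} $\gamma>0$ is a choice function in $\M$ on $\V(\gamma)\setminus\{\varnothing\}$. Restriction to $\V(\xi)$ is denoted by $\res\xi$. For each formula $\varphi$, define an $\mathrm{R}$-free formula $p\Vdash\varphi$ by recursion:
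\begin{itemize}
\item $p\Vdash\mathrm{R}(x)$ iff $x\in p$, and $p$ forces any other atomic formula iff it is true;
\item $p\Vdash\neg\varphi$ iff no condition $q\supseteq p$ forces $\varphi$;
\item $p\Vdash\bigvee\Phi$ iff $p\Vdash\varphi$ for some $\varphi\in\Phi$, and $p\Vdash\exists x\,\varphi$ iff $\exists x\,(p\Vdash\varphi)$.
\end{itemize}
This translation is definable in $\M$ and takes standard formulae to standard formulae. Forcing persists under extension, and every condition has an extension that \textit{decides} a given $\varphi[s]$, that is, forces it or its negation. The usual induction on formulae gives the truth lemma:

\smallskip\noindent(T) Let $\mathcal{N}$ be $\M$, or $\M(\delta)$ with $\delta\in C$. Let $g$ be a piecewise coded global choice function over $\mathcal{N}$. Suppose that each $\varphi[s]$, with $\varphi\in\LM$ and $s$ in $\mathcal{N}$, is decided in $\mathcal{N}$ by some $g\res\xi$. Then $(\mathcal{N},g)\models\varphi[s]$ iff some $g\res\xi$ forces $\varphi[s]$ in $\mathcal{N}$.

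\smallskip Within $\M$, call a condition $q$ of limit height $\delta$ \textit{$\alpha$-generic} if, for each $\varphi\in\F(\alpha)$ and each assignment $s$ into $\V(\delta)$, some $q\res\xi$ with $\xi<\delta$ decides $\varphi[s]$ in the sense of $\V(\delta)$.

\lead{Claim 1.}\textit{For $\alpha<\theta$ and $e>0$ there is $\delta>e$ in $C_\alpha$ such that every condition of height $e$ has an $\alpha$-generic extension of height $\delta$.}

\smallskip Choose a standard $\beta\ge\alpha$ such that $\F(\beta)$ contains the formulae ``$p$ is a condition deciding $\varphi$'' and ``some condition extending $p$ decides $\varphi$'' for all $\varphi\in\F(\alpha)$. Work in $(\M,\mathfrak{D})$. Let $\delta_0=e$, and let $\delta_{n+1}$ be the least member of $C_\beta$ above $\delta_n$ whose cofinality exceeds $|\V(\delta_n)|+|\F(\alpha)|+\aleph_0$. Let $\delta=\sup_n\delta_n$, so that $\delta\in C_\beta$.

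Given $\varphi\in\F(\alpha)$ and $s$ into $\V(\delta_n)$, any condition in $\V(\delta_{n+1})$ has an extension in $\V(\delta_{n+1})$ that decides $\varphi[s]$. By AC and the choice of cofinality, a single extension in $\V(\delta_{n+1})$, of height at least $\delta_n$, decides all these $\varphi[s]$. Do this for each $n\in\omega$ in turn and take the union. This proves Claim 1.

\smallskip Now let $p$ be a condition of height $e$, and let $\eta>e$. Within $\M$, define an increasing sequence $h$ of ordinals below $\eta$, continuing for as long as possible. Put $h(0)=e$ and take suprema at limits. Let $h(\alpha+1)$ be the least $\delta>h(\alpha)$ such that $\delta\prec_\alpha\eta$ and every condition of height $h(\alpha)$ has an $\alpha$-generic extension of height $\delta$.

Let $Q(p,\eta)$ be the set of conditions $q\supseteq p$ of height $\eta$ such that $q\res h(\alpha+1)$ is $\alpha$-generic whenever $h(\alpha+1)$ is defined. By AC, $Q(p,\eta)\ne\varnothing$.

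\lead{Claim 2.}\textit{If $\eta\in C$ and $q\in Q(p,\eta)$, then there are $\delta\in C\cap(e,\eta)$ and a nonstandard $\alpha$ such that $q\res\delta$ is $\alpha$-generic.}

\smallskip Fix $\beta<\theta$. In $(\M,\mathfrak{D})$, run the same recursion up to $\beta$, with no upper bound and with ``$\delta\in C_\alpha$'' in place of ``$\delta\prec_\alpha\eta$''. By Claim 1 and replacement it does not break down. The resulting sequence is $\LM$-definable from $e$, so it lies in $M(\eta)$ by Proposition 2.4(e). By Proposition 2.4(c) it agrees with $h$.

Thus $h$ is defined at all standard ordinals. By overspill, $h(\alpha+1)$ is defined for some nonstandard $\alpha$. Then $\delta=h(\alpha+1)$ belongs to $C$ by Proposition 2.4(d). This proves Claim 2.

\smallskip Define conditions $p_e$ of height $e$, for $e\in E$. Start with $f\res\min E$, take unions at limit points of $E$, and put
\[
p_{e^E}=f\bigl(Q(p_e,e^E)\bigr).
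\]
Up to any given $e$, this recursion uses only coded pieces of $E$ and $f$, so it can be carried out in $\M$. Hence $g=\bigcup_{e\in E}p_e$ is a piecewise coded global choice function.

Since $E$ is accurate, Claim 2 gives unboundedly many $\delta\in C$ such that $g\res\delta$ is $\alpha$-generic for some nonstandard $\alpha$. For each such $\delta$, the models $\M(\delta)$ and $\M$ agree about forcing $\LM$-formulae. So (T) applies to each $(\M(\delta),g\res\delta)$, and also to $(\M,g)$. Any $\varphi[s]$ true in $(\M(\delta),g\res\delta)$ is forced by some $g\res\xi$ in $\M(\delta)$, hence in $\M$, and so it is true in $(\M,g)$. Therefore $\delta\in C(g)$, and $g$ is reflective.\done{Lemma 4.2}

\lead{4.3.~Lemma.}\textit{If $\Ord^{\M}$ has countable cofinality, then $\M$ has a piecewise coded global choice function and an accurate club.}

\lead{Proof.}Take an increasing cofinal sequence $\langle\eta_n:n<\omega\rangle$ from $C$. Its range is an accurate club, since its bounded parts are finite. By AC in $\M$ there is a chain of conditions of heights $\eta_n$, and its union is the required function.\done{Lemma 4.3}

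For uncountable cofinality we treat $\omega$-nonstandard and $\omega$-standard models separately. The first case needs a variant of the familiar construction of injective regressive functions on nonstationary sets of cardinals.

\lead{4.4.~Lemma.}(ZFC) \textit{Let $A$ be a set of uncountable cardinals such that $A\cap\mu$ is nonstationary in $\mu$ for every regular uncountable $\mu$. Let $T\subseteq A\times\omega$, and for $(\gamma,k)\in T$ let $U(\gamma,k)\subseteq\gamma$ have cardinality $\gamma$. Then there is an injection $t$ on $T$ with $t(\gamma,k)\in U(\gamma,k)$.}

\lead{Proof.}We use induction on $\sigma=\sup A$, and may assume $A\ne\varnothing$. Choose an infinite cardinal $\nu$ and a closed unbounded $Z\subseteq\sigma$ such that $z_0=\min Z\ge\nu$ and $|A\cap Z|\le\nu$. If $\sigma$ is regular, take $\nu=\omega$ and $Z$ disjoint from $A$. If $\sigma$ is singular, take $\nu=\mathrm{cf}(\sigma)$ and $Z$ of order type $\nu$.

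At most $\nu$ pairs $(\gamma,k)\in T$ have $\gamma>z_0$ and $\gamma\in Z\cup\{\sigma\}$. Give them distinct values $t(\gamma,k)\in U(\gamma,k)\setminus z_0$, and let $Y$ be the set of these values.

The other pairs fall into groups. One group has $\gamma\le z_0$, and for each two consecutive points $z<z'$ of $Z$ there is a group with $z<\gamma<z'$. In the latter group, replace $U(\gamma,k)$ by $U(\gamma,k)\setminus(z\cup Y)$, which still has cardinality $\gamma$. Now apply the induction hypothesis to each group. Different groups receive values in disjoint intervals, and all these values lie outside $Y$.\done{Lemma 4.4}

\lead{4.5.~Lemma.}\textit{Suppose that $\M$ is $\omega$-nonstandard, that $\Ord^{\M}$ has uncountable cofinality, and that $f$ is an amenable global choice function. Then $f$ is reflective, or there is an accurate club.}

\lead{Proof.}Here $\theta=\omega$ and $\LM$ is first order logic. The family $\mathfrak{Y}$ of first order definable subsets of $(\M,f)$ is a GBC-expansion of $\M$. By the reflection theorem, it contains the clubs $C_n$ and $C_n(f)$ for each standard $n$. Assume that $f$ is not reflective. Then:

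\smallskip\noindent(1) For every unbounded $X\subseteq\Ord^{\M}$ there is a club $D\in\mathfrak{Y}$ such that $X\setminus D$ is unbounded.

\smallskip\noindent Otherwise each $C_n(f)$ would contain a tail of $X$, and by uncountable cofinality so would their intersection $C(f)$.

We use (1) twice. First, fix a club $E\in\mathfrak{Y}$ with $C\setminus E$ unbounded. For an ordinal $\gamma$ and $k\in\omega^{\M}$, put
\[
U(\gamma,k)=\{e\in E:e^E<\gamma,\text{ and }\xi\prec_k\gamma\text{ for some }\xi\in(e,e^E]\}.
\]
Call $\gamma$ \textit{$k$-rich} if, in $\M$, it is an uncountable strong limit cardinal and $|U(\gamma,k)|=\gamma$.

\smallskip\noindent(2) The set $X=\{\gamma\in C:\gamma\text{ is $k$-rich for some nonstandard }k\in\omega^{\M}\}$ is unbounded.

\smallskip\noindent To see this, fix $\delta$. For standard $n$, the class $U_n=\{e\in E:(e,e^E]\cap C_n\ne\varnothing\}$ belongs to $\mathfrak{Y}$. It is unbounded because $C\setminus E$ is unbounded. Intersecting clubs in $\mathfrak{Y}$, we find an uncountable strong limit cardinal $\gamma_n>\delta$ in $C_n$ such that $\{e\in U_n:e^E<\gamma_n\}$ has cardinality $\gamma_n$. By Proposition 2.4(c), $\gamma_n$ is $n$-rich.

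Choose $\eta\in C$ above all the $\gamma_n$. For each standard $k$ there is a $k$-rich $\gamma>\delta$ with $\gamma\prec_k\eta$. By overspill, the same holds for some nonstandard $k\in\omega^{\M}$. The corresponding $\gamma$ lies in $C$ by Proposition 2.4(d), which proves (2).

\smallskip By (1) and (2), fix a club $D\in\mathfrak{Y}$ with $X\setminus D$ unbounded. Work in $(\M,\mathfrak{Y})$. For $d\in D$, let $T_d$ be the set of pairs $(\gamma,k)$ such that
\begin{center}
$d<\gamma<d^D$, \ $\gamma$ is $k$-rich, \ and no $k$-rich $\gamma'>d$ satisfies $\gamma'\prec_k\gamma$.
\end{center}
Let $A_d$ be the set of first coordinates of $T_d$. We check that $A_d$ is nonstationary in every regular uncountable $\mu$. If $\mu$ is not a strong limit, then $A_d\cap\mu$ is bounded in $\mu$. If $\mu$ is inaccessible, then $Z=\{\gamma<\mu:\V(\gamma)\prec\V(\mu)\}$ is closed and unbounded in $\mu$, and it is linearly ordered by each $\prec_k$. So for each $k$, at most one $\gamma\in Z$ has $(\gamma,k)\in T_d$. Hence $A_d\cap Z$ is countable.

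By Lemma 4.4 there is an injection $t_d$ on $T_d$ with $t_d(\gamma,k)\in U(\gamma,k)\setminus(d+1)$. Use $f$ to choose one for each $d$. Its values lie in $(d,d^D)$, so an ordinal $e=t_d(\gamma,k)$ determines $d$, $\gamma$ and $k$. For such $e$, let $x(e)$ be the least $\xi\in(e,e^E]$ with $\xi\prec_k\gamma$. Let $E^*=E\cup\mathrm{ran}(x)$. At most one point is added to each gap of $E$, so $E^*$ is a club in $\mathfrak{Y}$, and $x(e)$ is the successor of $e$ in $E^*$.

To see that $E^*$ is accurate, take $\gamma\in X$ in a gap $(d,d^D)$, and a nonstandard $k$ for which $\gamma$ is $k$-rich. Let $\gamma'$ be the least $k$-rich ordinal above $d$ such that $\gamma'=\gamma$ or $\gamma'\prec_k\gamma$. By transitivity, $(\gamma',k)\in T_d$. For $e=t_d(\gamma',k)$ we have $e>d$ and $x(e)\prec_k\gamma$. Hence $x(e)\in C$ by Proposition 2.4(d). Since $X\setminus D$ is unbounded, $d$ can be taken arbitrarily large.\done{Lemma 4.5}

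In an $\omega$-standard model, a coded non-increasing sequence of ordinals takes only finitely many values in the real world. This allows us to dispense with amenability. The next two lemmas cover complementary cases.

\lead{4.6.~Lemma.}\textit{Suppose that $\M$ is $\omega$-standard and that $\Ord^{\M}$ has uncountable cofinality. If $C\setminus E$ is unbounded for some club $E$, then there is an accurate club.}

\lead{Proof.}Fix a nonstandard ordinal $c$. For $e\in E$, and for $\eta\in C$ above $e^E$, consider the coded non-increasing sequence
\[
m^\eta_\alpha(e)=\max\bigl(\{e\}\cup\{\xi\in(e,e^E]:\xi\prec_\alpha\eta\}\bigr)\qquad(\alpha<c).
\]
Let $L^\eta(e)$ be the finite list of its distinct values, in decreasing order. Let $L(e)$ be the initial part of $L^\eta(e)$ consisting of the values taken at standard $\alpha$. By Proposition 2.4(c), $L(e)$ does not depend on $\eta$.

Let $H=\{e\in E:(e,e^E]\cap C\ne\varnothing\}$, which is unbounded. If $e\in H$, then the last entry of $L(e)$ is greater than $e$ and lies in every $C_\alpha$, so it lies in $C$. If $e\notin H$, then the last entry of $L(e)$ is $e$. No smaller value is possible, so in that case $L^\eta(e)=L(e)$.

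By uncountable cofinality, there is a least $n$ such that $L(e)$ has length $n$ for unboundedly many $e\in H$. Fix $e_0$ such that $L(e)$ has length at least $n$ for all $e\in H$ above $e_0$. For $e\in E$ above $e_0$, let $x(e)$ be the $n$-th entry of $L^\eta(e)$, or its last entry if the list is shorter.

Whether or not $e\in H$, the value $x(e)$ does not depend on $\eta$. So each bounded part of $x$ can be computed in $\M$ from a single $\eta\in C$, and $E^*=E\cup\mathrm{ran}(x)$ is a club. If $e\in H$ is above $e_0$ and $L(e)$ has length $n$, then $x(e)\in C$ and $x(e)$ is the successor of $e$ in $E^*$. Hence $E^*$ is accurate.\done{Lemma 4.6}

\lead{4.7.~Lemma.}\textit{Suppose that $\M$ is $\omega$-standard and that $\Ord^{\M}$ has uncountable cofinality. If every club contains a tail of $C$, then every piecewise coded $R$ is reflective.}

\lead{Proof.}We first prove a boundedness principle.

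\smallskip\noindent($\dagger$) Let $A$ be a piecewise coded set of ordinals and $\mu$ an infinite cardinal of $\M$. If $\M\models|A\cap\xi|\le\mu$ for every $\xi$, then $A$ is bounded.

\smallskip\noindent Otherwise the closure of $A\setminus\{0\}$ is a club with the same bound $\mu$, and it contains $C\setminus\delta$ for some $\delta$. Take $\eta\in C$ above $\delta$ and $\mu$. For standard $\alpha$, there is a least $\xi$ with $|C_\alpha\cap(\delta,\xi)|>\mu$, because $C_\alpha$ is a proper class of $(\M,\mathfrak{D})$. By Proposition 2.4(e), $\xi<\eta$. So $\{\gamma>\delta:\gamma\prec_\alpha\eta\}$ has cardinality greater than $\mu$ for all standard $\alpha$, hence for some nonstandard $\alpha$. For that $\alpha$ the set is contained in $C\setminus\delta$, a contradiction.

\smallskip Write $B_\alpha=C_\alpha(R)$. We show by external induction on $\alpha\le\theta$ that $B_\alpha$ is unbounded. The case $\alpha=0$ is trivial.

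\lead{Successor step.}Suppose that $B_\alpha$ is unbounded. Given $\xi$, consider the formulae $\exists v\,\psi\in\F(\alpha+1)$ and the assignments $s$ into $\V(\xi)$ such that $(\M,R)\models\exists v\,\psi[s]$. For each such pair take the least rank of a witness, and let $A_\xi$ be the set of these ranks.

Since $\psi\in\F(\alpha)$, for $\eta\in B_\alpha$ above $\xi$ the set $A_\xi\cap\eta$ is obtained by applying the same definition to $\M_R(\eta)$. It is therefore coded, and has cardinality at most $|\F(\alpha+1)|+|\V(\xi)|+\aleph_0$. By ($\dagger$), $A_\xi$ is bounded.

Starting from any $\xi_0$, let $\xi_{n+1}$ be the least member of $B_\alpha$ above $\xi_n$ and above all of $A_{\xi_n}$. Choose $\eta\in B_\alpha$ above all the $\xi_n$. Since $\M$ is $\omega$-standard, running this recursion within $\M$, using $\M_R(\eta)$, produces the same sequence. So $\gamma=\sup_n\xi_n$ exists in $\M$. It belongs to $B_\alpha$, and $\V(\gamma)$ contains the witnesses required by the Tarski-Vaught test for $\F(\alpha+1)$. Hence $\gamma\in B_{\alpha+1}$.

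\lead{Limit step, with $\alpha$ of countable external cofinality.}For $\beta<\alpha$, the set $B_\beta$ is a club by Proposition 2.4(c), so it contains a tail of $C$. The set $B_\alpha$ is the intersection of countably many of these, so it also contains a tail of $C$.

\lead{Limit step, with $\alpha$ of uncountable external cofinality.}Fix $\delta$, and let $\gamma_\beta=\min(B_\beta\setminus(\delta+1))$ for $\beta<\alpha$. This sequence is non-decreasing, and its proper initial segments are coded by Proposition 2.4(c). If its range were unbounded, the range would be piecewise coded, with pieces of cardinality at most $|c|+\aleph_0$ for any nonstandard ordinal $c$. That would contradict ($\dagger$). So some $\eta$ bounds all the $\gamma_\beta$.

Put $m_\beta=\max(B_\beta\cap(\eta+1))$, so that $m_\beta>\delta$. This sequence is non-increasing. Each of its proper initial segments is coded, and so takes finitely many values. Since $\alpha$ has uncountable cofinality, the sequence is eventually constant. Its final value is a member of $B_\alpha$ above $\delta$.

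\smallskip This completes the induction. In particular, $C(R)=B_\theta$ is unbounded.\done{Lemma 4.7}

\lead{Proof of $\mathbf{(a)\Rightarrow(b)}$.}We need a reflective global choice function. If $\Ord^{\M}$ has countable cofinality, Lemmas 4.2 and 4.3 provide one, using only AC in $\M$.

Otherwise, let $f$ be a global choice function from a GBC-expansion of $\M$. If $\M$ is $\omega$-nonstandard, apply Lemma 4.5. If $\M$ is $\omega$-standard, apply Lemma 4.6 or Lemma 4.7; here $f$ need only be piecewise coded. In each case, either $f$ is reflective or there is an accurate club, and in the latter event Lemma 4.2 applies. This also proves the last two assertions of the theorem.\done{Theorem B}

Corollary 1.3 follows at once from Theorems A and B. For $\omega$-nonstandard models, the proof also gives a statement that does not mention class theories.

\lead{4.8.~Corollary.}\textit{If a recursively saturated model $\M$ of $\mathrm{ZFC}$ has an amenable global choice function, then it has an amenable global choice function $g$ such that $(\M,g)$ is recursively saturated.}

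\lead{Proof.}$\M$ is $\omega$-nonstandard and satisfies (Ref), so it has a reflective global choice function $g$. By Lemma 3.1, $g$ is amenable. The structure $(\M,g)$ is the union of its elementary submodels $\M_g(\gamma)$ for $\gamma\in C(g)$. Each of these is recursively saturated, being a set structure of an $\omega$-nonstandard model.\done{Corollary 4.8}

\lead{4.9.~Remark.}Neither half of condition (a) of Theorem B can be omitted. The models in \cite[Remark 4.4]{E} satisfy ZFC and (Ref) but do not expand to GBC. An $\omega$-nonstandard model of $\mathrm{ZF}+\V=\mathrm{L}$ that is not recursively saturated expands to GBC but fails (Ref).

Two questions are not settled here. The first is whether ``piecewise coded'' can replace ``amenable'' in Lemma 4.5. The second is whether Corollary 1.3 also holds for well-founded models.

\begin{thebibliography}{99}
\bibitem{Bar} T.~Bartoszy\'nski, Combinatorial aspects of measure and category, \textit{Fund. Math.} 127 (1987), 225--239.
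\bibitem{BS} J.~Barwise and J.~Schlipf, On recursively saturated models of arithmetic, in \textit{Model Theory and Algebra}, Lecture Notes in Math. 498, Springer, 1975, 42--55.
\bibitem{Econd} A.~Enayat, Condensable models of set theory, arXiv:1910.04029.
\bibitem{E} A.~Enayat, Set theoretical analogues of the Barwise-Schlipf theorem, arXiv:2001.09243.
\bibitem{ES} A.~Enayat and J.~H.~Schmerl, The Barwise-Schlipf theorem, \textit{Proc. Amer. Math. Soc.} 149 (2021), 413--416.
\bibitem{Fel} U.~Felgner, Comparison of the axioms of local and universal choice, \textit{Fund. Math.} 71 (1971), 43--62.
\bibitem{JP} C.~G.~Jockusch and D.~B.~Posner, Double jumps of minimal degrees, \textit{J. Symbolic Logic} 43 (1978), 715--724.
\bibitem{KS} M.~Kaufmann and J.~H.~Schmerl, Saturation and simple extensions of models of Peano arithmetic, \textit{Ann. Pure Appl. Logic} 27 (1984), 109--136.
\bibitem{Sch} J.~S.~Schlipf, Recursively saturated models of set theory, \textit{Proc. Amer. Math. Soc.} 80 (1980), 135--142.
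\bibitem{She} S.~Shelah, \textit{Cardinal Arithmetic}, Oxford University Press, 1994.
\end{thebibliography}

\end{document}
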